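\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\D}{\mathscr D}
\newcommand{\K}{\mathsf K}
\newcommand{\Sm}{\mathsf S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\Mob}{\mathrm{Mob}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\ds}{\,\mathrm ds}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\dv}{div}

\begin{document}

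\title[The low-temperature limit past singularities]{The low-temperature limit of the Landau--Lifshitz--Bloch equation past singularities: Global convergence, pinning of Bloch points, and logarithmic rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garanin's full mean-field Landau--Lifshitz--Bloch equation is known to approximate the Landau--Lifshitz--Gilbert equation with an error of the order of the temperature $\theta$, provided the limit is regular. We study the limit $\theta\to0$ in three dimensions in the presence of singularities, retaining precession, anisotropy and the stray field. For arbitrary sphere-valued $H^1$ data, solutions converge along subsequences, for all times, to weak solutions of the Landau--Lifshitz--Gilbert equation. Such weak solutions are not unique. For data with finitely many nearly balanced Bloch points we identify the one that is selected, on a time interval independent of $\theta$. Its Bloch points remain at rest even when a nonzero force acts on them, and in that case it is not a limit of the Ginzburg--Landau approximation. The $H^1$ error is of exact order $(t/|\log\theta|)^{1/4}$. The proof rests on a latent-heat effect created by the degenerate mobility, a weak Harnack inequality with logarithmic loss, and a stability inequality for the hedgehog among ball-valued maps.
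\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Bloch point is a point defect of a ferromagnet around which the magnetisation takes every direction. The Landau--Lifshitz--Gilbert (LLG) equation cannot resolve the core of such a defect, because it fixes the length of the magnetisation, and its weak solutions may then fail to be unique~\cite{AS,Cor}. The Landau--Lifshitz--Bloch (LLB) equation of Garanin~\cite{Gar} lets the length vary, and has been used for this reason to simulate Bloch points~\cite{Leb}. Two questions arise. Does LLB converge to LLG at low temperature when singularities are present? If so, which weak solution does it select?

We address them for the full mean-field equation on a smooth bounded domain $\D\subset\R^3$. With the exchange constant scaled to one, it reads
\begin{subequations}\label{llb}
\begin{align}
&\partial_tm=\gamma m\times H(m)+\mathbb M(m)H(m)-2\theta m&&\text{in }(0,\infty)\times\D,\\
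&H(m)=\Delta m+\K m,\qquad \K m=\mathsf Bm+H_{\mathrm d}[m]&&\text{in }(0,\infty)\times\D,\\
&\partial_\nu m=0&&\text{on }(0,\infty)\times\partial\D.
\end{align}
\end{subequations}
Here $|m|\le1$, $\gamma\in\R$, and $\theta\in(0,1)$ is the temperature. The fixed symmetric matrix $\mathsf B$ collects molecular exchange and anisotropy, and $H_{\mathrm d}$ is the whole-space stray field. With the Langevin function $\mathcal L(\xi)=\coth\xi-1/\xi$, the mobility is
\[
\mathbb M(m)=\bigl(1-q(|m|)\bigr)\Bigl(I-\frac{m\otimes m}{|m|^2}\Bigr)+2q(|m|)\frac{m\otimes m}{|m|^2},\qquad q(s)=\frac{s}{\mathcal L^{-1}(s)}.
\]
The formal limit as $\theta\to0$ is the LLG equation
\begin{equation}\label{llg}
\partial_tn=\gamma n\times H(n)-n\times\bigl(n\times H(n)\bigr),\qquad|n|=1,\qquad\partial_\nu n=0.
\end{equation}

Most mathematical work on LLB, beginning with~\cite{Le}, concerns reduced models. Global solutions of \eqref{llb} were constructed by Soenjaya~\cite{Soe}, whose Theorem~4.1 is the closest earlier result. It gives convergence to \eqref{llg} with an $H^1$ error $O(\theta)$, assuming that the LLG solution is strong and in particular Lipschitz in space. Like the weak--strong uniqueness theorem of~\cite{DIP}, it does not apply to Bloch points or after blow-up.

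Near a singularity the limit behaves quite differently. The length defect $u=1-|m|^2$ satisfies, roughly,
\[
\partial_t\log u\approx\Delta u+2|\nabla m|^2,
\]
and away from defects it is of size $\theta$. Hence a point leaves saturation, or \emph{melts}, only after the right-hand side has accumulated the amount
\[
\ell:=\log(1/\theta),
\]
which acts as a latent heat. Since $|\nabla m|^2\approx2/r^2$ near a Bloch point, a volume of order $(t/\ell)^{3/2}$ can be melted by time $t$. We show that the core must dissipate energy at a definite rate, and that the resulting energy deficit forces the Bloch point to be surrounded at all times by a fixed fraction of that volume. It therefore cannot travel further than a multiple of $(t/\ell)^{1/2}$.

Pinning of Bloch points by an atomic lattice or a numerical mesh is well known in physics~\cite{KT,Thi}. Here it occurs in a homogeneous continuum, and its cause is the mobility. Harmonic maps with prescribed singularities were studied in~\cite{HM,Poon}, and axially symmetric harmonic map flows with point singularities in~\cite{BDP}. The inability of the support to expand for equations of the type $\partial_tu=u\Delta u$, see~\cite{DL}, is a scalar precursor of the latent-heat effect.

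Our results are the following.
\begin{enumerate}
\item Convergence along subsequences to global weak solutions of LLG, for all sphere-valued $H^1$ data and with no regularity hypothesis; see Theorem~\ref{thm:global}.
\item Existence of LLG solutions whose Bloch points are at rest; see Theorem~\ref{thm:rest}. If a force acts on one of these points, the solution is not obtained by Ginzburg--Landau penalisation; see Proposition~\ref{prop:GL}.
\item Convergence of the whole family of LLB solutions to the solution with Bloch points at rest, with matching upper and lower bounds of order $(t/\ell)^{1/4}$ for the $H^1$ error; see Theorem~\ref{thm:pin}. This is the main result.
\end{enumerate}
The last two results are local in time and require small forces. We do not determine what happens under large forces.

\section{The equation near saturation}

\subsection{Solutions and conventions}

We write $\|\cdot\|$ and $\ip\cdot\cdot$ for the $L^2$ norm and inner product, and $H^2_n$ for the functions in $H^2(\D)$ with vanishing normal derivative. The positive constants $c,C$ are absolute or depend only on the number $N$ of Bloch points. The constant $A$ may also depend on $\D,\gamma,\mathsf B$ and the initial data, but never on $\theta$ or $t$.

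The operator $\K$ is self-adjoint on $L^2$, and it is bounded on $H^1$ and on $L^p$ for $1<p<\infty$; see~\cite[Lemma~A.3]{Soe}. We use the energy
\[
E(m):=\tfrac12\|\nabla m\|^2-\tfrac12\ip{\K m}m.
\]

\begin{definition}
A \emph{solution} of \eqref{llb} is a map $m\in C([0,\infty);H^1)$ such that, whenever $0<s<T$,
\[
\partial_tm\in L^2(0,T;L^2),\qquad m\in L^2(s,T;H^2_n),\qquad\|m\|_{L^\infty((s,T)\times\D)}<1,
\]
and the equation holds almost everywhere.
\end{definition}

By~\cite[Theorem~3.2]{Soe}, a solution exists for every $m(0)\in H^1$ with $|m(0)|\le1$. All our results apply to every solution, so uniqueness is not needed.

\subsection{Splitting of the mobility}

For a solution $m$, set
\[
u:=1-|m|^2,\qquad H:=H(m),\qquad z:=m\times H,\qquad\Sm:=\mathbb M(m)-\bigl(|m|^2I-m\otimes m\bigr),
\]
and let $Q(u):=2q(\sqrt{1-u})$. By Lemma~\ref{lem:coef}, $Q$ is increasing and
\begin{equation}\label{QS}
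cu\le Q(u)\le u,\qquad cuI\le\Sm\le uI.
\end{equation}
Equation \eqref{llb} becomes
\begin{equation}\label{split}
\partial_tm=\gamma z-m\times z+\Sm H-2\theta m.
\end{equation}
Testing with $H$, and using $\ip Hm=-2E(m)$, we obtain
\begin{equation}\label{energy}
\ddt E(m)+\|z\|^2+\ip{\Sm H}H=-4\theta E(m).
\end{equation}
In particular $E(m(t))\le\max\{E(m(0)),0\}$, so $\|m(t)\|_{H^1}\le A$. Multiplying \eqref{split} by $-2m$ gives
\begin{equation}\label{ueq}
\partial_tu=Q(u)(\Delta u+g)+4\theta(1-u),\qquad g:=2|\nabla m|^2-2m\cdot\K m.
\end{equation}
On compact subintervals of $(0,\infty)$, the function $u$ is bounded away from zero and lies in $H^1(L^2)\cap L^2(H^2_n)$. This justifies the nonlinear test functions used below.

\section{The low-temperature limit for finite-energy data}

\begin{definition}
A \emph{weak solution} of \eqref{llg} on $[0,T]$ is a map $n\in L^\infty(0,T;H^1(\D;\Sp))\cap H^1(0,T;L^2)$ for which there is $\zeta\in L^2(0,T;L^2)$ with
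\begin{gather}
\ip\zeta\varphi=-\sum_i\ip{n\times\partial_in}{\partial_i\varphi}+\ip{n\times\K n}\varphi\quad\text{for all }\varphi\in H^1\text{ and a.e. }t,\label{zeta}\\
\partial_tn=\gamma\zeta-n\times\zeta,\qquad E(n(t))+\int_0^t\|\zeta\|^2\ds\le E(n(0))\quad\text{for all }t\in[0,T].\label{weak}
\end{gather}
\end{definition}

Since $\zeta\cdot n=0$, the equation is equivalent to the Gilbert form $n\times\partial_tn+\gamma\partial_tn=(1+\gamma^2)\zeta$. This is therefore the notion of solution used in~\cite{AS}.

\begin{theorem}[Global convergence]\label{thm:global}
Let $n_0\in H^1(\D;\Sp)$, and let $m_\theta$ be solutions of \eqref{llb} with $m_\theta(0)\to n_0$ in $H^1$. Put $\kappa_\theta:=\theta+\|1-|m_\theta(0)|^2\|_{L^1}$. Then, for small $\theta$,
\begin{equation}\label{sat}
\|1-|m_\theta(t)|^2\|_{L^1}\le\frac{A(1+t)}{\log(1+1/\kappa_\theta)}\qquad\text{for all }t\ge0.
\end{equation}
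Every sequence $\theta\to0$ has a subsequence along which, for every $T$, the maps $m_\theta$ converge in $C([0,T];L^2)$ to a weak solution of \eqref{llg} with initial value $n_0$.
\end{theorem}

\begin{proof}
Write $\kappa=\kappa_\theta$ and $\Psi(u):=\int_0^u(Q(s)+\kappa)^{-1}\ds$. Since $Q/(Q+\kappa)$ is increasing, the term in \eqref{ueq} containing $\Delta u$ has a sign after integration by parts. Thus
\[
\ddt\int_\D\Psi(u)\le\|g\|_{L^1}+\frac{4\theta|\D|}\kappa\le A,\qquad\int_\D\Psi(u(0))\le1.
\]
By concavity and \eqref{QS}, $\Psi(u)\ge u\Psi(1)\ge u\log(1+1/\kappa)$. This proves \eqref{sat}.

By \eqref{energy} and \eqref{split}, the fields $z$, $\Sm^{1/2}H$ and $\partial_tm_\theta$ are bounded in $L^2(0,T;L^2)$. Along a diagonal subsequence, $m_\theta\to n$ in $C([0,T];L^2)$ and $z\rightharpoonup\zeta$ in $L^2(0,T;L^2)$, and $m_\theta(t)\rightharpoonup n(t)$ in $H^1$ for every $t$. As $\kappa_\theta\to0$, estimate \eqref{sat} gives $|n|=1$. It also gives $\Sm H\to0$ in $L^1((0,T)\times\D)$, because $|\Sm H|\le u^{1/2}|\Sm^{1/2}H|$.

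Identity \eqref{zeta} holds for the pair $(m_\theta,z)$. We pass to the limit in it and in \eqref{split}, where every product pairs a weakly convergent factor with a bounded, strongly convergent one. The energy inequality follows from \eqref{energy} by lower semicontinuity.
\end{proof}

\section{Solutions with Bloch points at rest}

\subsection{Admissible data and the existence theorem}

Let $h_p(x):=(x-p)/|x-p|$ be the hedgehog centred at $p$, and let $\Mob$ be the six-dimensional group of orientation-preserving conformal maps of $\Sp$.

\begin{definition}
Let $\delta\ge0$. A map $n_0\colon\D\to\Sp$ is \emph{$\delta$-admissible}, with Bloch points $a_1,\dots,a_N$, $N\geq1$, if it is smooth on $\overline\D\setminus\{a_1,\dots,a_N\}$, satisfies $\partial_\nu n_0=0$, and
\[
n_0=\mathsf O_j\,\omega_j\circ h_{a_j}\ \text{ in }\cB_j:=B_{2r_0}(a_j),\qquad\mathsf O_j\in O(3),\quad\omega_j\in\Mob,\quad\|\omega_j-\mathrm{id}\|_{C^1}\le\delta.
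\]
Here $r_0>0$ is such that the balls $\cB_j$ have disjoint closures in $\D$.
\end{definition}

Put $r(x):=\min_j|x-a_j|$, and fix radial cut-offs $\chi_j\in C_c^\infty(\cB_j;[0,1])$ equal to one on $B_{r_0}(a_j)$. Define
\[
\mathcal H:=\{w\in H^2_n:w(a_j)=0\text{ for all }j\},\qquad\mathfrak A:=\Bigl\{w+\sum_j\chi_jf_j(h_{a_j}):w\in\mathcal H,\ f_j\in C^2(\Sp)\Bigr\}.
\]
The decomposition of $f\in\mathfrak A$ is unique. We call $\sigma_jf:=f_j$ the profile of $f$ at $a_j$, and use the norm $\|w\|_{H^2}+\sum_j\|f_j\|_{C^2}$. Hardy's inequality, applied to $\nabla w$ and then along rays to $w$, gives
\begin{equation}\label{rellich}
\|w/r^2\|+\|\nabla w/r\|\le A\|w\|_{H^2}\qquad(w\in\mathcal H).
\end{equation}
Consequently $\mathfrak A$ is a Banach algebra containing $H^2_n$, and each $\sigma_j$ is a continuous homomorphism. Moreover, $\mathfrak A$ embeds in the space $\mathcal W$ normed by $\|f\|_{L^\infty}+\|\nabla f\|_{L^{3,\infty}}$. We use the same symbols for vector-valued maps.

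\begin{theorem}[Bloch points at rest]\label{thm:rest}
There is an absolute constant $\delta_1>0$ with the following property. If $n_0$ is $\delta_1$-admissible, then for some $T_1\in(0,1]$ there is a weak solution $n\in H^1(0,T_1;\mathfrak A)$ of \eqref{llg} with $n(0)=n_0$. It satisfies $\sigma_jn(t)\in\mathsf O_j\Mob$, and equality holds in the energy inequality \eqref{weak}.
\end{theorem}

Thus $n(t,x)=(\sigma_jn(t))(h_{a_j}(x))+O(|x-a_j|^{1/2})$ near $a_j$. The \emph{force} on the Bloch point is
\[
F_j(t):=\frac12\int_{\Sp}y\,|\nabla\sigma_jn(t)|^2\,\mathrm dy.
\]
It is continuous in $t$, and it vanishes exactly when $\sigma_jn(t)$ is an isometry; compare~\cite{BCL}. In that case we call the Bloch point balanced.

\subsection{The Jacobi operator}

Let $\mathcal T_j$ be the tangent space of $\mathsf O_j\Mob$ at $\bar\omega_j:=\mathsf O_j\omega_j$, and let $Y=(Y_1,\dots,Y_6)$ be an $L^2(\Sp)$-orthonormal basis of it. For a field $\phi$ on $\cB_j$, define the radial function
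\[
c_\phi(x):=\Bigl(\int_{\Sp}\phi\bigl(a_j+r(x)y\bigr)\cdot Y_k(y)\,\mathrm dy\Bigr)_{k=1}^6.
\]
The map $\phi\mapsto c_\phi$ is bounded on $L^p(\cB_j)$ and, by \eqref{rellich}, from $\mathfrak A$ to $H^2(\cB_j)$. Put $P_0:=I-n_0\otimes n_0$ and
\[
\mathcal X_0:=\{\phi\in L^2:\phi\cdot n_0=0\},\qquad\mathcal X_1:=\{\phi\in\mathcal X_0\cap\mathfrak A:\sigma_j\phi\in\mathcal T_j\text{ for all }j\}.
\]

\begin{lemma}\label{lem:jacobi}
If $\delta_1$ is small, the form $\mathfrak q(\phi):=\int_\D\bigl(|\nabla\phi|^2-|\nabla n_0|^2|\phi|^2\bigr)$ on $\mathcal X_0\cap H^1$ satisfies
\[
\mathfrak q(\phi)\ge A^{-1}\|\phi\|_{H^1}^2-A\|\phi\|^2.
\]
The associated self-adjoint operator $\mathscr J=-P_0(\Delta+|\nabla n_0|^2)$ on $\mathcal X_0$ has domain $\mathcal X_1$.
\end{lemma}

\begin{proof}
Consider the form $\int_{\Sp}(|\nabla\phi|^2-|\nabla\bar\omega_j|^2|\phi|^2)$ on fields orthogonal to $\bar\omega_j$. For the identity map, its eigenfields are the gradients and rotated gradients of spherical harmonics of degree $l\ge1$, with eigenvalues $l(l+1)-2$. The seventh eigenvalue is therefore $4$. By the min--max principle it remains at least $3$ when $\delta_1$ is small. As conformal maps are harmonic, $\mathcal T_j$ lies in the kernel, and so accounts for the first six eigenvalues.

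Let $\phi$ be supported in $\cB_j$, and put $\phi^\perp:=\phi-c_\phi\cdot Y(h_{a_j})$. In polar coordinates,
\begin{equation}\label{polar}
\mathfrak q(\phi)=\frac1{4\pi}\|\nabla c_\phi\|^2+\mathfrak q(\phi^\perp),\qquad\mathfrak q(\phi^\perp)\ge\|\partial_r\phi^\perp\|^2+3\|\phi^\perp/r\|^2.
\end{equation}
Hence $\mathfrak q(\phi)\ge\|\partial_r\phi\|^2\ge\frac14\|\phi/r\|^2$, and so $\|\nabla\phi\|^2\le C\mathfrak q(\phi)$. A partition of unity gives the asserted lower bound.

Fields vanishing near the points $a_j$ are dense in the form domain. The inclusion $\mathcal X_1\subset D(\mathscr J)$ then follows from \eqref{rellich} and the fact that $\mathcal T_j$ is the angular kernel.

Conversely, let $\phi\in D(\mathscr J)$. The normal component of $\Delta\phi$ is determined by $\phi\cdot n_0=0$. Away from the points $a_j$, the field $\phi$ thus solves a Neumann problem with
\begin{equation}\label{lap}
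|\Delta\phi|\le|\mathscr J\phi|+A\bigl(|\nabla\phi|/r+|\phi|/r^2\bigr),
\end{equation}
and it is $H^2$ there. After a cut-off, we may assume that $\phi$ is supported in $\cB_j$. By \eqref{polar}, $-\Delta c_\phi=c_{\mathscr J\phi}\in L^2$. Hence $c_\phi\in H^2$, so that $c_\phi\cdot Y(h_{a_j})\in\mathcal X_1$ and $\phi^\perp\in D(\mathscr J)$. The weight $\beta=(r^2+\eps)^{-1/2}$ satisfies $|\nabla\beta|\le\beta/r$ and $\beta^2\le\beta/r$. Therefore
\[
2\|\beta\phi^\perp/r\|^2\le\mathfrak q(\beta\phi^\perp)-\bigl\||\nabla\beta|\phi^\perp\bigr\|^2=\ip{\mathscr J\phi^\perp}{\beta^2\phi^\perp}\le\|\mathscr J\phi^\perp\|\,\|\beta\phi^\perp/r\|.
\]
Letting $\eps\to0$ gives $\phi^\perp/r^2\in L^2$. Interior estimates for \eqref{lap} on dyadic annuli then give $\nabla\phi^\perp/r\in L^2$ and $\nabla^2\phi^\perp\in L^2$. Thus $\phi^\perp\in\mathcal H$.
\end{proof}

\subsection{Construction of the solution}

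\begin{proof}[Proof of Theorem~\ref{thm:rest}]
We first choose coordinates in which the constraint on the profiles is linear. By the analytic inverse function theorem, the elements of $\mathsf O_j\Mob$ near $\bar\omega_j$ are the maps
\[
\sqrt{1-|\Theta_c|^2}\,\bar\omega_j+\Theta_c,\qquad\Theta_c=c\cdot Y+\mathcal N_j(c),\qquad c\in\R^6\text{ small}.
\]
Here $\mathcal N_j$ is analytic with values in $C^2(\Sp)$ and vanishes to second order at $0$. Its values are orthogonal to $\bar\omega_j$ pointwise and to $\mathcal T_j$ in $L^2(\Sp)$. For small $\phi\in\mathcal X_1$, set
\[
\Theta(\phi):=\phi+\sum_j\chi_j\,\mathcal N_j(c_\phi)(h_{a_j}),\qquad n(\phi):=\sqrt{1-|\Theta(\phi)|^2}\,n_0+\Theta(\phi).
\]
Expansion in power series in the algebra $\mathfrak A$ shows that $\phi\mapsto n(\phi)\in\mathfrak A$ is analytic. We have $|n(\phi)|=1$. Since $\sigma_j\phi=c_\phi(a_j)\cdot Y$, we also have $\sigma_jn(\phi)\in\mathsf O_j\Mob$.

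Write $n(\phi)=w+\sum_j\chi_jf_j(h_{a_j})$. By \eqref{rellich}, all terms of $n\times\Delta n$ are bounded bilinear expressions with values in $L^2$, except for $\chi_j^2r^{-2}f_j\times\Delta_{\Sp}f_j$. These vanish, because $f_j$ is harmonic. Hence
\[
\zeta(\phi):=n(\phi)\times H(n(\phi)),\qquad v(\phi):=\gamma\zeta(\phi)-n(\phi)\times\zeta(\phi)
\]
are analytic with values in $L^2$. Identity \eqref{zeta} holds for test functions vanishing near the points $a_j$, and hence for all.

The derivative of $\Theta$ is $I+T_\phi$, where $T_\phi f=\sum_j\chi_j\mathcal N_j'(c_\phi)[c_f](h_{a_j})$. This operator is bounded on $\mathcal X_0$, and $T_\phi^2=0$ because $c_{T_\phi f}=0$. Since $P_0$ is injective on $n(\phi)^\perp$, the equation $\partial_tn(\phi)=v(\phi)$ is equivalent to
\begin{equation}\label{ode}
\partial_t\phi=\mathcal G(\phi):=(I-T_\phi)P_0v(\phi).
\end{equation}
The map $\mathcal G$ is analytic from a neighbourhood of $0$ in $\mathcal X_1$ to $\mathcal X_0$. The field $H(n_0)+|\nabla n_0|^2n_0$ belongs to $H^1$, so $\mathcal G(0)\in\mathcal X_0\cap H^1$. Differentiating at $0$ and using this fact again, we find
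\[
\mathcal G'(0)=-(I+\gamma n_0\times)\mathscr J+\mathscr B,\qquad\|\mathscr B\phi\|\le A\|\phi\|_{L^3}.
\]

Consider $\partial_t\xi-\mathcal G'(0)\xi=f$ on $(0,T)$, $T\le1$. Multiply by $(1+\gamma^2)^{-1}(I-\gamma n_0\times)$, use the eigenfunctions of $\mathscr J$ as a Galerkin basis, and test with $\partial_t\xi$. By Lemma~\ref{lem:jacobi} and Gronwall's lemma, there is a unique solution in $\mathbb E:=H^1(0,T;\mathcal X_0)\cap L^2(0,T;\mathcal X_1)$, and
\[
\|\xi\|_{\mathbb E}\le A\bigl(\|\xi(0)\|_{H^1}+\|f\|_{L^2(0,T;\mathcal X_0)}\bigr)
\]
with $A$ independent of $T$. We apply this to
\[
\partial_t\xi-\mathcal G'(0)\xi=\bigl(\mathcal G'(\phi)-\mathcal G'(0)\bigr)\xi,\qquad\xi(0)=\mathcal G(0),\qquad\phi(t):=\int_0^t\xi\ds.
\]
Since $\|\phi\|_{L^\infty(\mathcal X_1)}\le\sqrt T\|\xi\|_{\mathbb E}$, the right-hand side has size and Lipschitz constant $O(\sqrt T)$ on any fixed ball of $\mathbb E$. For small $T$ the contraction principle gives a solution. Integrating $\partial_t\xi=\mathcal G'(\phi)\partial_t\phi$ yields \eqref{ode}, with $\phi\in H^1(0,T;\mathcal X_1)$. Thus $n=n(\phi)$ has the stated regularity. Taking $\varphi=n\times\partial_tn$ in \eqref{zeta} gives the energy equality.
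\end{proof}

\subsection{Comparison with the Ginzburg--Landau approximation}

The standard construction of weak solutions~\cite{AS} uses the penalised equation
\begin{equation}\label{GL}
\frac{\partial_tw-\gamma\pi(w)\times\partial_tw}{1+\gamma^2}=H(w)+\frac{1-|w|^2}{\eps^2}\,w,\qquad w(0)=n_0.
\end{equation}
We have inserted the projection $\pi$ onto the closed unit ball because the stray field destroys the maximum principle. The next proof uses inner variations, an idea that goes back to~\cite{Cor}.

\begin{proposition}\label{prop:GL}
Let $n$ be given by Theorem~\ref{thm:rest}, and suppose that $F_j(0)\ne0$ for some $j$. Let $T\in(0,T_1]$. Then no sequence of solutions $w_\eps\in H^1(0,T;L^2)\cap L^2(0,T;H^2_n)$ of \eqref{GL} with $\eps\to0$ converges to $n$ in $L^2((0,T)\times\D)$.
\end{proposition}

\begin{proof}
Suppose that $w_\eps\to n$. With $P_\eps=(1-|w_\eps|^2)^2/(4\eps^2)$, we have
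\[
E(w_\eps(t))+\int_\D P_\eps(t)+\frac1{1+\gamma^2}\int_0^t\|\partial_tw_\eps\|^2\ds=E(n_0).
\]
The same identity holds for $n$, without the potential. Lower semicontinuity therefore forces $w_\eps(t)\to n(t)$ in $H^1$ and $P_\eps(t)\to0$ in $L^1$, for every $t$.

Let $\xi=\varphi(|x-a_j|/s)\,b$, where $|b|=1$ and $\varphi\in C_c^\infty([0,1))$ equals one near $0$. Multiply \eqref{GL} by $(\xi\cdot\nabla)w_\eps$, integrate by parts, and let $\eps\to0$. This gives
\[
\Bigl|\int_0^t\!\!\int_\D\Bigl(\tfrac12|\nabla n|^2\dv\xi-\sum_{i,k}\partial_i\xi_k\,\partial_in\cdot\partial_kn\Bigr)\Bigr|\le A\|\nabla n\|_{L^2((0,t)\times B_s(a_j))}.
\]
As $s\to0$, the right-hand side vanishes. On the left only the homogeneous part of $n$ contributes, and the integral tends to $-\int_0^tb\cdot F_j$. Hence $F_j\equiv0$, a contradiction.
\end{proof}

\section{Pinning of Bloch points}

\subsection{The main theorem}

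Recall that $\ell=\log(1/\theta)$.

\begin{theorem}[Pinning and the sharp rate]\label{thm:pin}
For each $N\ge1$ there is $\delta_0\in(0,\delta_1]$ with the following property. Let $n_0$ be $\delta$-admissible with $N$ Bloch points, where $\delta\le\delta_0$, and let $n$ be given by Theorem~\ref{thm:rest}. Then there are $T,\theta_0,A>0$ such that the following holds for every $\theta\le\theta_0$ and every solution $m$ of \eqref{llb}.
\begin{enumerate}[(i)]
\item Suppose that $m(0)=\min\{1,r/\rho_0\}\,n_0$, where $\theta^{1/8}\le\rho_0\le\ell^{-1/2}$. Put $\rho(t):=\rho_0+\sqrt{t/\ell}$. Then, for $0\le t\le T$,
\begin{equation}\label{main}
\frac{\rho(t)}A\le\|m(t)-n(t)\|_{H^1}^2\le A\rho(t),\qquad\frac{\rho(t)^3}A\le\|1-|m(t)|^2\|_{L^1}\le A\rho(t)^3.
\end{equation}
\item Suppose that $\delta=0$ and $m(0)=n_0$. Then $\sup_{t\le T}\|m(t)-n(t)\|_{H^1}\le A\ell^{-1/4}$. Moreover, \eqref{main} holds for $\theta^{1/5}\le t\le T$ with $\sqrt{t/\ell}$ in place of $\rho(t)$.
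\end{enumerate}
\end{theorem}

\begin{remark}
In (i) the datum is the Lipschitz regularisation of $n_0$ at a vanishing scale, and the forces may be nonzero. By Proposition~\ref{prop:GL}, the low-temperature limit then differs from every limit of \eqref{GL}. In (ii) the datum does not depend on $\theta$ and the initial error is zero. Thus, in the presence of Bloch points, the estimate of~\cite[Theorem~4.1]{Soe} fails with any positive power of $\theta$.
\end{remark}

The next four subsections prepare the proof.

\subsection{The melted set}

Define $\Omega(t):=\{u(t)>\sqrt\theta\}$ and $V(t):=|\Omega(t)|$. The first lemma expresses the latent-heat effect.

\begin{lemma}\label{lem:melt}
Let $\varphi\equiv1$ or $0\le\varphi\in C_c^\infty(\D)$, and let $k\ge0$ satisfy $kt\le\ell/4$. Then
\[
\int_{\Omega(t)}\varphi\le C\int_{\{u(0)>0\}}\varphi+\frac4\ell\int_0^t\!\!\int_\D\Bigl(u|\Delta\varphi|+\varphi\,(g+C-k)_+\Bigr).
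\]
\end{lemma}

\begin{proof}
Let $\psi(u):=\int_\theta^uQ(s)^{-1}\ds$. By \eqref{QS}, we have $\psi\le C\ell$ and $\psi(\sqrt\theta)\ge\ell/2$. On the set $\{\psi(u)>kt\}$ we have $u>\theta$, so \eqref{ueq} gives $\partial_t\psi(u)\le\Delta u+g+C$ there. For each level $a\ge0$, Kato's inequality gives
\[
\int_{\{u>a\}}\varphi\,\Delta u\le\int_\D(u-a)_+\Delta\varphi.
\]
Consequently,
\[
\ddt\int_\D\varphi\,(\psi(u)-kt)_+\le\int_\D\bigl(u|\Delta\varphi|+\varphi\,(g+C-k)_+\bigr).
\]
Integrate in time, and note that $\psi(u)-kt\ge\ell/4$ on $\Omega(t)$.
\end{proof}

We also need that $\log u$ ranges over an interval of length $O(\ell)$. The argument is that of~\cite[Section~3]{Soe}, with the dependence on $\theta$ recorded.

\begin{lemma}\label{lem:floor}
For small $\theta$, we have $m(t)\in H^2_n$ and $\min u(t)\ge\theta^{51}$ for all $t\in(0,1)$ outside a set of measure at most $A\theta$.
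\end{lemma}

\begin{proof}
For $p\in\{6,13\}$, let $\Psi(u):=\int_u^1s^{-p}Q(s)^{-1}\ds$, so that $c(u^{-p}-1)\le\Psi(u)\le Cu^{-p}$. Put $y:=\int_\D\Psi(u)$. Equation \eqref{ueq} and Young's inequality give
\[
y'\le\int_\D u^{-p}\bigl(2|\K m|+4\bigr)-4\theta\int_\D u^{-p-1}\le A\theta^{-p}-A^{-1}\theta\,y^{1+1/p}.
\]
By comparison, $y\le A\theta^{-p}(1+t^{-p})$. Hence $\int_\D u^{-p}\le A\theta^{-2p}$ for $t\ge\theta$.

By \eqref{energy}, outside a set of measure $A\theta$ we have $t\ge\theta$ and $\int_\D u|\Delta m|^2\le\theta^{-1}$. At such times,
\[
\|\Delta m\|_{L^{12/7}}\le\|u^{1/2}\Delta m\|\,\|u^{-1/2}\|_{L^{12}}\le A\theta^{-3/2}.
\]
Since $W^{2,12/7}\subset C^{0,1/4}$, it follows that $[u]_{C^{0,1/4}}\le\theta^{-2}$ for small $\theta$. If $\kappa=\min u$, then $u\le2\kappa$ within distance $(\kappa\theta^2)^4$ of a minimum point. Thus $\kappa^{-13}(\kappa\theta^2)^{12}\le A\theta^{-26}$, that is, $\kappa\ge\theta^{50}/A$.
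\end{proof}

\subsection{Dissipation in a core}

The dissipation controls $\Delta m$ only with the weight $u$. We show that this still gives a weak Harnack inequality, at the price of one logarithm. The integral identity in the proof is of the kind used by Bernis and Gr\"un for thin-film equations~\cite{Ber,Gru}.

\begin{lemma}\label{lem:harnack}
For each $\eta\in(0,1)$ there are $\eps_0,c_0>0$ with the following property. Let $u\in H^2(B_3)$ satisfy $0<\kappa\le u\le1$, and $u\ge\frac14$ on $B_\eta$. If
\[
\log(3/\kappa)\int_{B_3}u\,(\Delta u)_+^2\le\eps_0,
\]
then $u\ge c_0$ on $B_1$.
\end{lemma}

\begin{proof}
Put $d:=\int_{B_3}u(\Delta u)_+^2$ and $\eps:=d\log(3/\kappa)$, and assume $\eps\le1$. Let $\mathcal V:=(\Delta u)_+/u$ and $f:=\frac16\mathbf 1_{B_\eta}$, and solve
\[
-\Delta G+\mathcal VG=f,\qquad G\in H^1_0(B_3).
\]
By the maximum principle, $0\le G\le(9-|x|^2)/36\le\frac14$. Hence $G\in H^2$ and $\|\nabla G\|\le C$. Since $-\Delta u+\mathcal Vu\ge0$ and $G\le u$ on $B_\eta$, testing with $(G-u)_+$ gives $G\le u$ everywhere. With $\mu:=\mathcal VG$ we therefore have
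\[
\Delta G=\mu-f,\qquad0\le\mu\le(\Delta u)_+,\qquad\int(G+\kappa)\mu^2\le2d.
\]

Fix $\chi\in C_c^\infty(B_3;[0,1])$ equal to one on $B_2$. For $0<s\le3$, let $w(G):=s(1-\mathrm e^{-G/s})$, so that $0\le w\le\min\{G,s\}$, and set
\[
\Phi(s):=-\int\chi^4w''|\nabla G|^4=\frac1s\int\chi^4\mathrm e^{-G/s}|\nabla G|^4.
\]
Multiply the identity $(\Delta G)^2-|\nabla^2G|^2=\dv(\Delta G\,\nabla G-\nabla^2G\,\nabla G)$ by $\chi^4w$ and integrate by parts twice. The result is
\begin{align*}
\tfrac12\Phi(s)+\int\chi^4w|\nabla^2G|^2={}&\int\chi^4w(\Delta G)^2+\tfrac32\int\chi^4w'|\nabla G|^2\Delta G\\
&+\tfrac12\int w'|\nabla G|^2\nabla G\cdot\nabla\chi^4+\int w\,\nabla\chi^4\cdot\bigl(\Delta G\,\nabla G-\nabla^2G\,\nabla G\bigr),
\end{align*}
which holds for $G\in H^2$ by density. The four terms on the right are at most, respectively,
\[
C(d+s),\qquad Cd^{1/2}\Bigl(\int\frac{\chi^4|\nabla G|^4}{G+\kappa}\Bigr)^{1/2},\qquad\tfrac14\Phi(s)+Cs^3,\qquad\int\chi^4w|\nabla^2G|^2+Cs.
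\]
Restricting the integration to $[G+\kappa,2(G+\kappa)]$ shows that $(G+\kappa)^{-1}\le C\int_\kappa^3s^{-2}\mathrm e^{-G/s}\ds$. The second term is thus at most $C(\eps\Phi^*)^{1/2}$, where $\Phi^*:=\sup_{[\kappa,3]}\Phi$ is finite. Taking the supremum over $s$ gives $\Phi^*\le C$, and then
\begin{equation}\label{bernis}
\Phi(s)\le C(s+\sqrt\eps)\qquad\text{for }0<s\le3.
\end{equation}

Suppose the lemma fails along a sequence $u_k$ with $\eps_k\to0$ and $\inf_{B_1}u_k\to0$. By \eqref{bernis} with $s=1$, a subsequence of the functions $G_k$ converges weakly in $W^{1,4}(B_2)$, and uniformly, to some $G\ge0$. This limit vanishes at a point of $\overline{B_1}$. On $B_\eta$, and on compact subsets of $B_2\cap\{G>0\}$, the functions $u_k$ are eventually bounded below. Hence $\mu_k\to0$ in $L^2$ there, and $-\Delta G=f$ on both sets. In particular, $G\not\equiv0$. Applying lower semicontinuity to $\min\{G_k,2s\}$, we obtain from \eqref{bernis}, for $s\le1$,
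\[
\int_{B_2\cap\{G<2s\}}|\nabla G|^4\le Cs^2.
\]

Let $0\le\varphi\in C_c^\infty(B_2)$ and $\beta_s:=\min\{1,(G-s)_+/s\}$. Testing the equation on $\{G>0\}$ with $\varphi\beta_s$ gives
\[
\int\beta_s\nabla G\cdot\nabla\varphi\ge-\frac1s\int_{\{s<G<2s\}}\varphi|\nabla G|^2\ge-C\|\varphi\|_{L^\infty}\bigl|\{s<G<2s\}\bigr|^{1/2}.
\]
The right-hand side tends to zero with $s$. Thus $G$ is superharmonic in $B_2$, which contradicts the strong minimum principle.
\end{proof}

\begin{proposition}\label{prop:core}
There are absolute constants $\eps_1,c_1\in(0,1)$ with the following property. Let $m\in H^2(B_R(x_0);\R^3)$ satisfy $u=1-|m|^2\ge\kappa>0$ and $|m(x_0)|\le\frac14$. If
\[
R\log(3/\kappa)\int_{B_R(x_0)}u|\Delta m|^2\le\eps_1,
\]
then $|m|\le\frac12$ on $B_{c_1R}(x_0)$.
\end{proposition}

\begin{proof}
Let $x_0=0$ and $\eta\le\frac14$. Suppose that $s\le R/3$ and that $|m|\le\frac12$ on $B_{\eta s}$. Since $(\Delta u)_+\le2|\Delta m|$, Lemma~\ref{lem:harnack} applies to $u(s\,\cdot)$ when $4\eps_1\le\eps_0$. It gives $u\ge c_0$ on $B_s$, and hence $s\int_{B_s}|\Delta m|^2\le\eps_1/c_0$. Thus $m$ differs from the harmonic extension of its values on $\partial B_s$ by at most $C(\eps_1/c_0)^{1/2}$. That extension is bounded by one, so its gradient is at most $C/s$ on $B_{s/2}$. Therefore
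\[
|m|\le\tfrac14+C\eta+C(\eps_1/c_0)^{1/2}\le\tfrac12\qquad\text{on }B_{2\eta s},
\]
if first $\eta$ and then $\eps_1$ are chosen small. By continuity of $m$, the supposition holds for small $s$. Repeated doubling proves the claim.
\end{proof}

\subsection{Stability of the hedgehog}

Let $\dot H^1:=\{f\in L^6(\R^3;\R^3):\nabla f\in L^2\}$. Differences of hedgehogs belong to $\dot H^1$, and by scaling
\begin{equation}\label{dist}
\|\nabla(h_p-h_{p'})\|^2=c_*|p-p'|
\end{equation}
for some $c_*>0$. Let $M\in h_0+\dot H^1$ satisfy $|M|\le1$ and $1-|M|^2\in L^1$. Since $-\Delta h_p=|\nabla h_p|^2h_p$ and $h_p$ is constant along rays, its renormalised energy is
\begin{equation}\label{ren}
\begin{split}
\cR(M)&:=\lim_{R\to\infty}\Bigl(\int_{B_R(p)}|\nabla M|^2-8\pi R\Bigr)\\
&=\|\nabla(M-h_p)\|^2-\int|\nabla h_p|^2\bigl(|M-h_p|^2+1-|M|^2\bigr).
\end{split}
\end{equation}
The limit does not depend on $p$. Indeed, the two parts of $B_R(p)\triangle B_R(0)$ have the same volume $O(R^2)$. On them $|\nabla h_0|^2=2R^{-2}+O(R^{-3})$, while the $L^2$ norm of $\nabla(M-h_0)$ tends to zero.

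By \eqref{dist}, the function $p\mapsto\|\nabla(M-h_p)\|^2$ attains its minimum $X(M)$. We call any minimiser a \emph{centre} of $M$.

\begin{proposition}\label{prop:stab}
For every such $M$ and every centre $p$ of $M$,
\[
\cR(M)\ge cX(M)-C\Gamma,\qquad\Gamma:=\int_{\R^3}\frac{1-|M|^2}{|x-p|^2}.
\]
\end{proposition}

The minimality of the hedgehog is due to Brezis, Coron and Lieb~\cite{BCL}. Bousquet and Lamy~\cite{BL} recently proved quadratic stability among sphere-valued maps with one singularity. We need ball-valued maps with no restriction on their topology. We use the following theorem of Almgren and Lieb~\cite[Theorem~2.2]{AL}: \emph{a nonconstant map in $H^1_{\mathrm{loc}}(\R^3;\Sp)$ which minimises the Dirichlet energy under compactly supported perturbations equals $\mathsf Oh_p$ for some $\mathsf O\in O(3)$ and $p\in\R^3$.}

\begin{proof}
Write $h=h_0$.

\emph{Step 1: sphere-valued maps.} Let $|M|=1$ and $f=M-h$. Lin's inequality~\cite{Lin} states that
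\[
|\nabla M|^2\ge\mathcal P(M):=(\dv M)^2-\operatorname{tr}\bigl((\nabla M)^2\bigr),
\]
with equality for $h$. Moreover,
\[
\mathcal P(M)-\mathcal P(h)=\dv\bigl(f\dv(2h+f)-(f\cdot\nabla)(2h+f)\bigr).
\]
Since $2h\cdot f=-|f|^2$, the radial component of the last vector field is $O(|f|^2/|x|+|f||\nabla f|)$. Integrating against radial cut-offs tending to one, and using Hardy's inequality, we obtain $\cR(M)\ge0$. If $\cR(M)=0$, then $M$ is consequently a local minimiser, so $M=\mathsf Oh_p$. Here $\mathsf O=I$, because $f\in L^6$.

\emph{Step 2: an inequality on spheres.} There is $\eps_2>0$ such that, if $\omega\in H^1(\Sp;\R^3)$ satisfies $|\omega|\le1$ and $\|\omega-\mathrm{id}\|_{L^2}\le\eps_2$, then
\begin{equation}\label{hersch}
\int_{\Sp}|\nabla\omega|^2\ge8\pi-C\int_{\Sp}(1-|\omega|^2).
\end{equation}
We use Hersch's balancing argument~\cite{Her}. For $|b|\le\frac12$, consider the conformal maps $\phi_b(y)=b+(1-|b|^2)(y+b)/|y+b|^2$. They move points towards $b/|b|$, so $b\cdot\int\phi_b\ge c$ when $|b|=\frac12$. For small $\eps_2$ it follows that $b\cdot\int\omega\circ\phi_b>0$ there. By Brouwer's theorem, $\omega\circ\phi_b$ has mean zero for some $b$. Conformal invariance and Poincar\'e's inequality give $\int|\nabla\omega|^2\ge2\int|\omega\circ\phi_b|^2$, which implies \eqref{hersch}.

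\emph{Step 3: compactness.} The quantities $\cR$, $X$ and $\Gamma$ all scale like a length. If the proposition fails, there are therefore maps $M_k=h+f_k$ with centre $0$ such that
\[
X(M_k)=\|\nabla f_k\|^2=1,\qquad\cR(M_k)+k\Gamma_k\le1/k.
\]
By \eqref{ren} and Hardy's inequality, $\cR(M_k)\ge-7-2\Gamma_k$. Hence $\Gamma_k\to0$. Along a subsequence $f_k\rightharpoonup f$ in $\dot H^1$, and $M:=h+f$ is sphere-valued.

Integration along rays gives $\|f_k(s\,\cdot)\|_{L^2(\Sp)}\le s^{-1/2}$. For $R\ge\eps_2^{-2}$, we may thus apply \eqref{hersch} on the spheres of radius $s>R$, and obtain
\[
\cR(M_k)\ge\int_{B_R}|\nabla M_k|^2-8\pi R+\int_{|x|>R}|\partial_rf_k|^2-C\Gamma_k.
\]
Expanding both squares about the weak limit, we find
\[
\int_{B_R}|\nabla M|^2-8\pi R+\limsup_{k\to\infty}\|\partial_r(f_k-f)\|^2\le0.
\]
Let $R\to\infty$. By Step~1, $\cR(M)=0$, so $M$ is a hedgehog, and $\partial_rf_k\to\partial_rf$ in $L^2$. Hardy's inequality involves only the radial derivative, so $f_k/|x|\to f/|x|$ in $L^2$. By \eqref{ren},
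\[
\limsup_{k\to\infty}\|\nabla f_k\|^2\le2\bigl\|f/|x|\bigr\|^2=\|\nabla f\|^2.
\]
The convergence is therefore strong, and $X(M_k)\to0$. This is a contradiction.
\end{proof}

\subsection{A localised relative energy inequality}

Let $n$ be given by Theorem~\ref{thm:rest}, and put
\[
e:=m-n,\qquad v:=\partial_tn,\qquad\tau:=-n\times\zeta,\qquad\lambda:=|\nabla n|^2-n\cdot\K n,\qquad b:=1+\|v\|_{\mathcal W}.
\]
Then $v=\tau+\gamma\zeta$ and $b\in L^2(0,T_1)$. Moreover,
\begin{equation}\label{ne}
2n\cdot e=-|e|^2-u,\qquad\|n(t)-n_0\|_{\mathcal W}\le\int_0^tb\ds\le A\sqrt t.
\end{equation}
For a fixed $\chi\in C^\infty(\overline\D;[0,1])$, define
\[
\cF_\chi:=\int_\D\chi\bigl(|\nabla e|^2+2\lambda\,n\cdot e\bigr),\qquad D_\chi:=\int_\D\chi\bigl(|z-\zeta|^2+H\cdot\Sm H\bigr).
\]
We write $D_1$ for the case $\chi\equiv1$, and set
\[
Z(t):=\sup_{s\le t}\|e(s)\|_{H^1}^2+\int_0^tD_1\ds.
\]

\begin{lemma}\label{lem:rel}
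For $0\le t\le T_1$,
\begin{gather}
\|e(t)\|^2\le A\Bigl(\|e(0)\|^2+\theta^2+t\int_0^tD_1\ds\Bigr),\label{L2}\\
\cF_\chi(t)+\int_0^tD_\chi\ds\le\cF_\chi(0)+A\sqrt t\,Z(t)+A\int_0^tb^2\bigl(\|e\|^2+V^{1/3}+\sqrt\theta\bigr)\ds.\label{rel}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{split} and \eqref{weak},
\[
\partial_te=\gamma(z-\zeta)-m\times(z-\zeta)-e\times\zeta+\Sm H-2\theta m.
\]
Testing with $e$ removes the third term and gives \eqref{L2}. We also record that
\begin{equation}\label{et}
\|\partial_te\|\le A\bigl(D_1^{1/2}+b\|e\|+\theta\bigr).
\end{equation}

Replacing $\varphi$ by $n\times\varphi$ in \eqref{zeta} gives $\ip{\nabla n}{\nabla\varphi}=\int_\D(\K n-\tau+\lambda n)\cdot\varphi$ for $\varphi\in H^1$. It follows that
\begin{equation}\label{dF}
\frac12\ddt\cF_\chi=\int_\D\chi\Bigl((\tau-H)\cdot\partial_te+\lambda\,v\cdot e+\partial_t\lambda\;n\cdot e\Bigr)+\int_\D\bigl(\chi\K e-(\nabla\chi\cdot\nabla)e\bigr)\cdot\partial_te.
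\end{equation}
Indeed, this is a direct computation for any $m\in H^1(H^2_n)$, and it uses neither the equation for $m$ nor the bound $|m|\le1$. It extends to our solution by mollifying $m$ in time.

Now insert \eqref{split} and the identities
\[
H=-m\times z+(m\cdot H)m+uH,\qquad n\times(v+\tau)+\gamma\tau=2\zeta.
\]
We obtain, pointwise,
\begin{align*}
(\tau-H)\cdot\partial_te={}&-|z-\zeta|^2-H\cdot\Sm H+z\cdot\bigl(e\times(v+\tau)\bigr)+(uv+\Sm\tau)\cdot H\\
&+(v\cdot e)(m\cdot H)+2\theta\,m\cdot(H-\tau).
\end{align*}
Here $\zeta\cdot(e\times(v+\tau))=2|\zeta|^2n\cdot e\le0$. By \eqref{QS} and Young's inequality, the first line contributes at most $-\frac12D_\chi+Ab^2(\|e\|^2+\|u\|_{L^1})$ to \eqref{dF}. The last term contributes at most $A\theta$, after an integration by parts.

We combine $(v\cdot e)(m\cdot H)$ with $\lambda\,v\cdot e$, using
\[
m\cdot H+\lambda=-\tfrac12\Delta u-\nabla e:(2\nabla n+\nabla e)+m\cdot\K e+e\cdot\K n.
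\]
Since $\partial_iu=-2(m\cdot\partial_ie+e\cdot\partial_in)$, Lemma~\ref{lem:lorentz} gives
\[
\|\nabla u\|+\bigl\||e||\nabla n|\bigr\|\le A\|e\|_{H^1},\qquad\|\chi\,v\cdot e\|_{H^1}\le Ab\|e\|_{H^1}.
\]
Integrating the term $\Delta u$ by parts and recalling that $|e|\le2$, we conclude that
\[
\Bigl|\int_\D\chi\,(v\cdot e)(m\cdot H+\lambda)\Bigr|\le Ab\|e\|_{H^1}^2.
\]
Next, $\|\partial_t\lambda\|_{L^{3/2,\infty}}\le Ab$ and $u\le\mathbf 1_{\Omega(t)}+\sqrt\theta$. By \eqref{ne} and Lemma~\ref{lem:lorentz}, the term containing $\partial_t\lambda$ is at most $Ab(\|e\|_{H^1}^2+V^{1/3}+\sqrt\theta)$. The last integral in \eqref{dF} is estimated by \eqref{et}. Altogether,
\[
\ddt\cF_\chi+D_\chi\le Ab\|e\|_{H^1}^2+A\|e\|_{H^1}D_1^{1/2}+Ab^2\bigl(\|e\|^2+V^{1/3}+\sqrt\theta\bigr).
\]
Integration in time proves \eqref{rel}.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:pin}]
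We treat the two cases together. In case (i), put $\varsigma:=0$. In case (ii), put $\rho_0:=\theta^{1/8}$ and $\varsigma:=\ell\rho_0$. Thus $\delta\varsigma=0$. In both cases let
\[
\rho(t):=\rho_0+\sqrt{t/\ell},\qquad t_0:=\ell\rho_0^2,\qquad W(t):=\rho(t)+\sup_{s\le t}V(s)^{1/3}.
\]
We will fix a small $\eps$ and a large $K$, both depending only on $N$. We then take $\delta_0$, $T\le T_1$ and $\theta_0$ small, in this order. The constants $c,C$ do not depend on any of these choices.

Assume that
\begin{equation}\label{boot}
Z(t)\le K\rho(t)+\varsigma\qquad\text{on }[0,t_*]\subset[0,T].
\end{equation}
We will deduce that $Z\le C\rho+\varsigma/2$ on $[0,t_*]$. Since $Z$ is continuous and $Z(0)\le C\rho_0$, this proves \eqref{boot} on $[0,T]$ when $K$ is large.

Note that $\rho\le2\ell^{-1/2}$, and that $V\le A/\ell$ by Lemma~\ref{lem:melt} with $k=0$. Thus $\rho$, $V$ and $Z$ are uniformly small when $\theta_0$ is small. All times below lie in $[0,t_*]$.

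\emph{Step 1: localisation.} By \eqref{ne}, the difference $\mathsf O_j^\top n-h_{a_j}$ has norm at most $C\delta+A\sqrt t$ in $\mathcal W(\cB_j)$. For nearby unit vectors $y,y'$, let $\mathsf R(y,y')$ be the rotation about $y\times y'$ that takes $y$ to $y'$. It is smooth and equals $I$ on the diagonal. Hence $\mathsf R_j:=\mathsf R(\mathsf O_j^\top n,h_{a_j})\mathsf O_j^\top$ satisfies $\mathsf R_jn=h_{a_j}$ and
\begin{equation}\label{rot}
\|\nabla\mathsf R_j\|_{L^{3,\infty}(\cB_j)}+\bigl\||\nabla n|^2-|\nabla h_{a_j}|^2\bigr\|_{L^{3/2,\infty}(\cB_j)}\le C\delta+A\sqrt t.
\end{equation}
On $\R^3$, define
\[
M_j:=h_{a_j}+\chi_j\mathsf R_je=(1-\chi_j)h_{a_j}+\chi_j\mathsf R_jm.
\]
Then $M_j-h_{a_j}$ is continuous in time with values in $\dot H^1$, and
\begin{equation}\label{defect}
1-|M_j|^2=\chi_ju+\chi_j(1-\chi_j)|e|^2.
\end{equation}
By \eqref{ren},
\[
\cR(M_j)=\|\nabla(\chi_j\mathsf R_je)\|^2-\int\chi_j|\nabla h_{a_j}|^2\bigl(|e|^2+u\bigr).
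\]
Put $\chi_0:=1-\sum_j\chi_j^2$. On its support, $|\nabla n|\le A+|\nabla(n-n_0)|$. From \eqref{ne}, \eqref{rot}, Lemma~\ref{lem:lorentz} and the bound $\|\K n\|_{L^3}\le A$, we obtain
\begin{multline}\label{err}
\bigl|\cF_{\chi_j^2}-\cR(M_j)\bigr|+\Bigl|\cF_{\chi_0}-\int_\D\chi_0|\nabla e|^2\Bigr|\\
\le(C\delta+A\sqrt t)\bigl(Z+V^{1/3}\bigr)+A\bigl(\|e\|Z^{1/2}+V^{2/3}+\sqrt\theta\bigr).
\end{multline}

Every error term in \eqref{rel} and \eqref{err} can be made an arbitrarily small multiple of $W(t)$ by the choice of $\delta_0,T,\theta_0$. Indeed, \eqref{boot} and $\delta\varsigma=0$ give
\[
(C\delta+A\sqrt t)Z\le\bigl(CK\delta_0+AK\sqrt T+A\ell^{3/2}\theta^{1/8}\bigr)\rho.
\]
Furthermore, $\|e\|\le A(\rho_0^{3/2}+\sqrt{tZ})$ by \eqref{L2}, while $\sqrt\theta\le\rho_0^4$ and $\int_0^Tb^2\to0$ as $T\to0$. Since $\cF_{\chi_0}(0)=0$, we conclude that
\begin{gather}
\cR(M_j(t))+\int_0^tD_{\chi_j^2}\ds\le\cR(M_j(0))+\eps W(t),\label{in}\\
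\|e(t)\|^2+\int_\D\chi_0|\nabla e(t)|^2+\int_0^tD_{\chi_0}\ds\le\eps W(t).\label{out}
\end{gather}
In case (i) we have $M_j(0)=\min\{1,|x-a_j|/\rho_0\}\,h_{a_j}$, so $\cR(M_j(0))=-4\pi\rho_0$. In case (ii), $\cR(M_j(0))=0$.

\emph{Step 2: the size of the melted set.} Let $p_j(t)$ be a centre of $M_j(t)$, and let $X_j,\Gamma_j$ be the corresponding quantities in Proposition~\ref{prop:stab}. By \eqref{dist},
\begin{equation}\label{crude}
c_*|p_j-a_j|\le4\|\nabla(M_j-h_{a_j})\|^2\le AZ,
\end{equation}
so $|p_j-a_j|\le r_0/2$. By \eqref{defect} and the preceding error bounds,
\begin{equation}\label{gain}
\Gamma_j\le\int_{\Omega(t)}\frac u{|x-p_j|^2}+\eps W\le CW.
\end{equation}
Proposition~\ref{prop:stab}, \eqref{in} and \eqref{out} now give
\begin{equation}\label{XW}
\sum_jX_j(t)+\int_0^tD_1\ds\le CW(t).
\end{equation}

Next we estimate the source $g$ in \eqref{ueq}. We have
\[
\chi_j\mathsf R_j\nabla e=\nabla(M_j-h_{p_j})+\nabla(h_{p_j}-h_{a_j})-\nabla(\chi_j\mathsf R_j)\,e.
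\]
The $L^{3,\infty}$ norm of the middle term is at most $C$, wherever $p_j$ lies. We also have $|e|\le2$, $|\nabla n_0|\le C/r+A$ and $2|\K m|\le A+|\K m|^2/A$. Together with \eqref{ne}, \eqref{rot}, \eqref{out} and \eqref{XW}, this shows that, for $s\le t$,
\[
g(s)\le f_1+f_2+A,\qquad\|f_1\|_{L^1}\le CW(t),\qquad\|f_2\|_{L^{3/2,\infty}}\le C,
\]
with $f_1,f_2\ge0$. Take $k:=1/(4\rho(t)^2)$, so that $kt\le\ell/4$ and $k\ge\ell/16$. For small $\theta$, Lemma~\ref{lem:lorentz} gives
\begin{equation}\label{heat}
\int_\D(g(s)+C-k)_+\le\|f_1\|_{L^1}+\int_\D(f_2-k/2)_+\le CW(t)\qquad(s\le t).
\end{equation}
Lemma~\ref{lem:melt} with $\varphi\equiv1$ yields $V(s)\le C\rho_0^3+C\rho(t)^2W(t)$. Hence $W^3\le C\rho^2W$, and we have proved that
\begin{equation}\label{vol}
W(t)\le C\rho(t),\qquad\|u(t)\|_{L^1}\le V(t)+|\D|\sqrt\theta\le C\rho(t)^3.
\end{equation}

\emph{Step 3: each core dissipates.} Let $s$ be a time that is not exceptional in Lemma~\ref{lem:floor}. We claim that $|m(s,x_0)|\le\frac14$ for some $x_0\in B_{r_0/2}(a_j)$. Otherwise $m/|m|$ is continuous on this ball, and has degree zero on every concentric sphere. But $\|m-n_0\|_{H^1}\le Z^{1/2}+A\sqrt T$ is small. Thus $m/|m|$ is $H^1$-close to $n_0$ on some concentric sphere with radius in $(r_0/4,r_0/2)$, and has degree $\pm1$ there. This proves the claim.

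By \eqref{vol}, we can choose $R=C\rho(s)$ so that $|B_{c_1R}|>V(s)$. Since $\{|m|\le\frac12\}\subset\Omega(s)$, the conclusion of Proposition~\ref{prop:core} fails, and therefore so does its hypothesis with $\kappa=\theta^{51}$. As $\chi_j=1$ on $B_R(x_0)$ and $\|\K m\|_{L^6}\le A$, we obtain
\[
D_{\chi_j^2}(s)\ge c\int_{B_R(x_0)}u|\Delta m|^2-AR^2\ge\frac c{\ell\rho(s)}-A\rho(s)^2\ge\frac c{2\ell\rho(s)}.
\]
The last inequality holds for small $\theta$, because $\ell\rho^3\le8\ell^{-1/2}$. If $t\ge t_0$, then $t/\ell\ge\rho(t)^2/4$, and the exceptional times have measure at most $t/2$. Hence
\begin{equation}\label{diss}
\int_0^tD_{\chi_j^2}\ds\ge c\rho(t)\qquad(t\ge t_0).
\end{equation}

\emph{Step 4: each core lies in a large melted region.} Let $\mathcal I:=[0,t_*]$ in case (i), and $\mathcal I:=[t_0,t_*]$ in case (ii). For small $\eps$, estimates \eqref{in} and \eqref{vol} give
\[
\cR(M_j(t))\le-c\rho(t)\qquad(t\in\mathcal I).
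\]
Here we use \eqref{diss} if $t\ge t_0$, and $\cR(M_j(0))=-4\pi\rho_0\le-2\pi\rho(t)$ otherwise. By Proposition~\ref{prop:stab}, $\Gamma_j\ge c\rho$. Decreasing $\eps$ once more, we deduce from \eqref{gain} that
\begin{equation}\label{bind}
\int_{\Omega(t)}\frac{u(t)}{|x-p_j(t)|^2}\ge c\rho(t)\qquad(t\in\mathcal I).
\end{equation}
This fixes $\eps$. By \eqref{vol}, the part of the integral outside $B_{C_1\rho}(p_j)$ is at most $C\rho/C_1^2$. The part inside is at most $C|\Omega(t)\cap B_{C_1\rho}(p_j)|^{1/3}$. For a large $C_1$, it follows that
\begin{equation}\label{cavity}
\bigl|\Omega(t)\cap B_{C_1\rho(t)}(p_j(t))\bigr|\ge c\rho(t)^3\qquad(t\in\mathcal I).
\end{equation}

\emph{Step 5: the core cannot travel.} Let $[t',t]\subset\mathcal I$ satisfy $\rho(t')\ge\rho(t)/2$, and write $\rho=\rho(t)$. Let $U_i$ be the cubes of a lattice of side $\rho$ that meet $B_{r_0}(a_j)$. Choose cut-offs with $\mathbf 1_{U_i}\le\varphi_i\le\mathbf 1_{2U_i}$ and $|\Delta\varphi_i|\le C\rho^{-2}$. We apply Lemma~\ref{lem:melt} to each $\varphi_i$, with $k$ as in Step~2, and sum over $i$. By \eqref{heat} and \eqref{vol},
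\[
\sum_i\sup_{s\le t}|\Omega(s)\cap U_i|\le C\rho_0^3+\frac{Ct}\ell\bigl(\rho^{-2}\rho^3+\rho\bigr)\le C\rho^3.
\]
On the other hand, \eqref{cavity} shows that for every $s\in[t',t]$ the point $p_j(s)$ is within distance $C\rho$ of a cube with $|\Omega(s)\cap U_i|\ge c\rho^3$. There are at most $C$ such cubes in total. Hence all the points $p_j(s)$, $s\in[t',t]$, lie in a union of at most $C$ balls of radius $C\rho$.

Partition $[t',t]$ so finely that $\|\nabla(M_j(s)-M_j(s'))\|^2\le\rho$ for consecutive times $s,s'$. By \eqref{dist}, \eqref{XW} and \eqref{vol}, consecutive centres are at distance at most $C\rho$. A chain with such steps inside the above union has diameter at most $C\rho$. Therefore
\[
|p_j(t)-p_j(t')|\le C\rho(t).
\]
For $t\ge t_0$, we apply this with $t'=\max\{t/4,t_0\}$ and iterate. Since $\rho(s)\le2\sqrt{s/\ell}$ for $s\ge t_0$, the resulting series is geometric, and
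\begin{equation}\label{travel}
|p_j(t)-p_j(t_0)|\le C\rho(t)\qquad(t\ge t_0).
\end{equation}

\emph{Step 6: conclusion.} Let $t\le t_0$, so that $\rho(t)\le2\rho_0$. In case (i), Step~5 with $t'=0$ and the first inequality in \eqref{crude} at time zero give $|p_j(t)-a_j|\le C\rho_0$.

In case (ii), put $d:=|p_j(t)-a_j|$. By the H\"older and Sobolev inequalities, followed by \eqref{L2}, \eqref{XW} and \eqref{vol},
\[
cd^3\le\|h_{p_j}-h_{a_j}\|_{L^2(B_d(a_j))}^2\le2\|e\|^2+Cd^2X_j\le A\ell\rho_0^3+Cd^2\rho_0.
\]
Hence $d\le A\ell^{1/3}\rho_0=A\ell^{-2/3}\varsigma$. Together with \eqref{travel}, this shows in both cases that
\[
|p_j(t)-a_j|\le C\rho(t)+A\ell^{-2/3}\varsigma\qquad\text{on }[0,t_*].
\]
By \eqref{rot} and \eqref{dist},
\[
\|\nabla(\chi_je)\|^2\le C\|\nabla(M_j-h_{a_j})\|^2\le C\bigl(X_j+|p_j-a_j|\bigr).
\]
Also $\||\nabla\chi_j|e\|^2\le A\|e\|^2\le\rho$, by the error bounds in Step~1. Combining these estimates with \eqref{out}, \eqref{XW} and \eqref{vol}, we obtain $Z\le C\rho+\varsigma/2$ for small $\theta$. Thus \eqref{boot} and all its consequences hold with $t_*=T$.

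The upper bounds in the theorem follow from \eqref{boot} and \eqref{vol}. For the lower bounds, we estimate the integral in \eqref{bind} in two ways. Since $0\le u\le1$, it is at most $C\|u\|_{L^1}^{1/3}$. Since $u\le2|e|$, the Cauchy--Schwarz and Hardy inequalities show that it is at most $A\|e\|_{H^1}V^{1/6}\le A\|e\|_{H^1}\rho^{1/2}$. This proves both lower bounds in \eqref{main} for $t\in\mathcal I$.

Finally, in case (ii) with $t\ge\theta^{1/5}$ and $\theta$ small, we have $t\ge t_0$ and $\rho_0\le\varsigma\le\sqrt{t/\ell}$. This gives the stated form of the estimates.
\end{proof}

\appendix
\section{Auxiliary inequalities}

\begin{lemma}\label{lem:coef}
The function $Q$ is increasing and of class $C^1$ on $[0,1]$, and \eqref{QS} holds.
\end{lemma}

\begin{proof}
By~\cite[Lemma~A.1]{Soe}, $q$ is smooth and decreasing on $[0,1]$, and $q(s)\ge c(1-s^2)$. Near $0$ it is even and analytic. This gives the first assertion and the lower bound for $Q$. The identity $1-\mathcal L^2-2\mathcal L/\xi=\mathcal L'>0$ gives $2q(s)\le1-s^2$, that is, $Q(u)\le u$. The eigenvalues of $\Sm$ are $Q(u)$ and $u-Q(u)/2$.
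\end{proof}

\begin{lemma}\label{lem:lorentz}
We have $\|f\varphi\|\le C\|f\|_{L^{3,\infty}}\|\nabla\varphi\|$ for $\varphi\in\dot H^1$, and $\|f\varphi\|\le A\|f\|_{L^{3,\infty}}\|\varphi\|_{H^1}$ for $\varphi\in H^1(\D)$. For measurable $\Omega$ and $k>0$,
\[
\int_\Omega|f|\le C\|f\|_{L^{3/2,\infty}}|\Omega|^{1/3},\qquad\int(|f|-k)_+\le C\|f\|_{L^{3/2,\infty}}^{3/2}k^{-1/2}.
\]
\end{lemma}

\begin{proof}
The first two inequalities follow from the embedding $\dot H^1\subset L^{6,2}$, H\"older's inequality in Lorentz spaces, and extension from $\D$ to $\R^3$. The other two follow by integrating the distribution function of $f$.
\end{proof}

\end{document}
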